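# One-relator pro-p groups and the question of Serre and Gildenhuys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a pro-$p$ group with one defining relator $r$. Serre and Gildenhuys asked whether $G$ has cohomological dimension at most 2 unless it can be defined by a $p$-th power. This is known when the depth of $r$ is prime to $p$. We study the next case, in which $p$ divides the depth exactly once. For every $p$ we show that if $\operatorname{cd}G>2$, then $r$ lies in the $p$-th dimension subgroup of the normal closure of an approximate $p$-th root of $r$. For $p=2$ we answer the question affirmatively at these depths outside one explicit family of relators, and we compute the graded group algebras of the new groups of dimension 2. The general question remains open.

---

Let $F$ be the free pro-$p$ group on $x_1,\dots,x_d$, let $r\ne1$ be an element of $F$, let $R$ be its closed normal closure, and let $G=F/R$. In 1963 Serre [Se1] asked whether $\operatorname{cd}G\le 2$ when $r$ is not a $p$-th power. Gildenhuys [Gi] showed that such an $r$ can have the same normal closure as a $p$-th power, and amended the question as follows (see also [RZ], §7.10).

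**Question (Serre, Gildenhuys).** *If $\operatorname{cd}G>2$, is $R$ the normal closure of a $p$-th power?*

Let $k=\mathbb F_p$ and $A=k[[F]]=k\langle\langle X_1,\dots,X_d\rangle\rangle$, where $X_i=x_i-1$. Give the $X_i$ arbitrary positive integer weights $\tau_i$. Let $\omega$ be the resulting valuation, and put $T=\operatorname{gr}A=k\langle X_1,\dots,X_d\rangle$. The *depth* of $g\in F$ is $\omega(g-1)$, and its *initial form* is the lowest homogeneous part of $g-1$. The elements of depth at least $n$ form a subgroup $F_n$. When all weights are 1, this is the Zassenhaus filtration.

The main known result is due to Labute [La1]; for the form used here see [Fo] and [Ga]. It gives $\operatorname{cd}G\le2$ when the initial form of $r$ is a Lie polynomial, as it is when the depth is prime to $p$. Further classes of relators are treated in [Ro] and [GIK], and a homotopical formulation is discussed in [Mi]. Labute's method does not apply to a relator whose initial form is a $p$-th power. Such relators are our main concern.

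**Theorem 1.** *Suppose that the depth $n$ of $r$ is not divisible by $p^2$ and that $\operatorname{cd}G>2$. Then $p\mid n$, and there is $u\in F$ of depth $n/p$ such that*

1. *$r\equiv u^p \bmod F_{n+1}$;*
2. *$r$ lies in the $p$-th Zassenhaus subgroup of the closed normal closure of $u$.*

For $p=2$ we can also treat relators that satisfy these two conditions. Let $\Lambda=k[[G]]=A/\mathfrak a$, let $\operatorname{gr}\mathfrak a\subset T$ be the ideal of initial forms, and put $\tau(t)=\sum t^{\tau_i}$.

**Theorem 2.** *Let $p=2$, and suppose that $r$ has initial form $\xi^2$, where $\xi$ is a Lie polynomial of degree $m$.*

1. *If $\operatorname{gr}\mathfrak a=(\xi^2)$, then $R$ is the normal closure of a square.*
2. *Otherwise $\operatorname{gr}\mathfrak a/(\xi^2)$ has a unique nonzero homogeneous element $s$ of least degree $\ell$. Suppose that $s$ is represented by a Lie polynomial, which is automatic if $\ell$ is odd. Then $\operatorname{cd}G\le2$, and $\operatorname{gr}\Lambda=T/(\xi^2,s)$ has Hilbert series*
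$$\Bigl(1-\tau(t)+\frac{t^{2m}+t^{\ell}}{1+t^m}\Bigr)^{-1}.$$

Call an element $u^2v^2w\in F$ *quaternionic* if the initial forms $\xi,\zeta$ of $u,v$ satisfy the following conditions: $\deg\zeta>\deg\xi$, the depth of $w$ exceeds $2\deg\zeta$, and $\zeta$ is nonzero and commutes with $\xi$ in $T/(\xi^2)$. The model is $x^2[x,y]^2$, which is a relation in the quaternion group of order 16.

**Theorem 3.** *Let $p=2$, and suppose that the depth of $r$ is not divisible by 4. Then $\operatorname{cd}G\le 2$, or $R$ is the normal closure of a square, or $R$ is the normal closure of a quaternionic element.*

For example, let $p=2$, $a=[x,y]$ and $r=x^2[a,[a,[[a,y],y]]]$. The initial form of $r$ is $X^2$ for every choice of weights. With weights 1, Proposition 10 below gives $s=[(XY+YX)^4,Y]$ and $\operatorname{cd}G=2$. The same holds for every relator in $rF_9$.

These results do not settle the Question. They leave open the depths divisible by $p^2$, the relators described in Theorem 1 for odd $p$, and the quaternionic relators for which $s$ is not a Lie polynomial.

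The proofs extend the method of strongly free sequences of Anick [An] and Labute [La1], [La2] in two ways. We adjoin an approximate root of $r$ as a new variable and raise its weight. For $p=2$ we also compare the one-relator group with a graded algebra that has two relations and infinite global dimension.

## 1. Fox Derivatives and Initial Forms

This section contains standard material. Graded algebras are connected and of finite type. We write $H(C)$ for the Hilbert series of $C$ and compare such series coefficientwise. The coproduct of algebras satisfies
$$H(C\amalg C')^{-1}=H(C)^{-1}+H(C')^{-1}-1 .$$

We use the following consequences of the ordinary and restricted Poincaré–Birkhoff–Witt (PBW) theorems and of Jacobson's formula ([Ja], Chapter V).

**(E1)** If $M$ is a graded Lie algebra, then $U(M)$ is a domain. Its primitive elements have as a basis the $p^j$-th powers, $j\geq 0$, of a basis of $M$, and their brackets lie in $M$. Every homogeneous primitive element is $\sigma+\theta^p$ with $\sigma\in M$ and $\theta$ primitive. If its degree in some grading of $M$ is prime to $p$, it lies in $M$.

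**(E2)** Every graded Hopf quotient $C$ of $U(M)$ is the restricted enveloping algebra of its primitive elements. If $C'\subset C$ is generated by a graded restricted Lie subalgebra, then $C$ is free over $C'$ on either side, and a primitive element of $C\cdot C'_+$ lies in $C'$.

Thus $T=U(L)$, where $L$ is the algebra of Lie polynomials. The initial forms of elements of $F$ are exactly the nonzero homogeneous primitive elements of $T$. Those of elements of $R$ span a restricted ideal.

For $a\in A$ write $a=\varepsilon(a)+\sum(\partial_ia)X_i$ and $\partial a=(\partial_1a,\dots,\partial_da)$. Then $\partial(ab)=a\,\partial b+\varepsilon(b)\partial a$. Let $f_1,\dots,f_l\in A$ have zero constant term, and let $Q$ be the quotient of $A$ by the closed ideal they generate. The product rule shows that
$$0\to \textstyle\sum_i Q\,\partial f_i\to Q^d\to Q\to k\to0 \tag{1}$$
is exact, where the middle map is $(a_i)\mapsto\sum a_iX_i$. The same holds for graded quotients of $T$. We give the $i$-th basis vector of $Q^d$ weight $\tau_i$. The middle map is then strict for the quotient filtration.

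**Proposition 4** (cf. [An], [La2], [Fo]). *Let $\varphi_i$ be the initial form of $f_i$, and let $C=T/(\varphi_1,\dots,\varphi_l)$. If the rows $\partial\varphi_i$ are left linearly independent over $C$, then $\operatorname{gr}Q=C$, and the rows $\partial f_i$ are left linearly independent over $Q$.*

*Proof.* Suppose that $C\to\operatorname{gr}Q$ is bijective in degrees less than $j$. By strictness, a nonzero element of degree $j$ in the kernel of $(\operatorname{gr}Q)^d\to \operatorname{gr}Q$ is the initial form of some $\sum a_i\partial f_i$. The terms of least weight in this sum have entries of degree less than $j$, so by independence they cannot cancel. Hence the element lies in $\sum C\,\partial\varphi_i$. By (1), $C\to \operatorname{gr}Q$ is bijective in degree $j$. The absence of cancellation in all degrees gives the second assertion. ∎

If $Q=k[[G]]$ in Proposition 4, then (1) is a free resolution and $\operatorname{cd}G\le2$.

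The proposition applies to a single nonzero homogeneous $\xi\in L$ of degree $m$. Indeed, $T/(\xi)=U(L/(\xi))$ is a domain, and $\partial\xi\ne0$ there for reasons of degree. This is Labute's theorem. It also gives
$$H(T/(\xi))^{-1}=1-\tau(t)+t^m. \tag{2}$$

## 2. A Lemma on Zero Divisors

Call an element $b$ of a ring *regular* if $ab=0$ implies $a=0$.

**Lemma 5.** *Let $M$ be a graded Lie algebra, and let $\xi,\sigma\in M$ be nonzero and homogeneous, with $n=\deg\sigma=p\deg\xi$. Suppose that $\sigma$ is not in the ideal generated by $\xi$. Then every nonzero homogeneous element of $U(M)$ of degree less than $n$ is regular in $C=U(M)/(\xi^p+\sigma)$.*

*Proof.* Choose a hyperplane in $M_n$ that contains the degree $n$ part of $(\xi)$ but not $\sigma$. Let $\mathfrak n$ be the quotient of $M$ by this hyperplane and by $M_{>n}$. Both $\xi^p$ and $\sigma$ are central in $U(\mathfrak n)$. The Hopf quotient $D=U(\mathfrak n)/(\xi^p+\sigma)$ of $C$ agrees with $U(M)$ in degrees less than $n$. We claim that $D$ is a domain.

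Let $\mathfrak j$ be the ideal of $\mathfrak n$ generated by $[\xi,\mathfrak n]$. In $\mathfrak n/\mathfrak j$ the elements $\xi$ and $\sigma$ are central and linearly independent. Hence $D'=U(\mathfrak n/\mathfrak j)/(\xi^p+\sigma)$ has a PBW filtration whose graded ring is a polynomial ring over $k[\xi,\sigma]/(\xi^p+\sigma)=k[\xi]$. So $D'$ is a domain.

Now give $\mathfrak n$ the decreasing filtration in which $\mathfrak j_e$ has weight $3^e$ and elements outside $\mathfrak j$ have weight 0. The associated graded Lie algebra is the product of $\mathfrak n/\mathfrak j$ with an abelian Lie algebra. The leading term of $\xi^p+\sigma$ is a nonzero central element of its enveloping algebra. It follows that the graded ring of $D$ is a polynomial ring over $D'$, which proves the claim.

By (E2), the kernel of $C\to D$ is $K_+C$, where $K$ is the restricted enveloping algebra of a restricted ideal, and $C$ is free over $K$. Therefore each
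$$K_+^iC/K_+^{i+1}C\simeq(K_+^i/K_+^{i+1})\otimes_k D$$
is a free right $D$-module. Since $\bigcap_i K_+^iC=0$, every element with nonzero image in $D$ is regular in $C$. ∎

## 3. Raising the Weight of an Approximate Root

In this section we prove Theorem 1. By Labute's theorem and (E1), we may assume that $n=pm$ with $p\nmid m$, and that the initial form of $r$ is $\xi^p+\sigma$ with $\xi,\sigma\in L$ and $\xi\ne0$. Put $L_0=L/(\xi)$ and $T_0=U(L_0)$.

Choose $u\in F$ with initial form $\xi$, and put $U=u-1$. For a rational number $c>m$, write
$$A=k\langle\langle X_1,\dots,X_d,Y\rangle\rangle/(U-Y),$$
where $Y$ has weight $c$. Let $\omega_c$ be the quotient filtration on $A$. The initial form of $U-Y$ is $\xi$. Proposition 4, after clearing denominators, gives
$$\operatorname{gr}_cA=T_0\amalg k[y]=U(L_0\amalg ky).$$
The coproduct of $A$ respects $\omega_c$, so initial forms of group elements are again primitive.

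Choose monomials in the $X_i$ that give a basis of $T_0$. The products $b_0Ub_1\cdots Ub_j$ of these monomials form a topological basis of $A$. Say that such a product has type $(j,e)$, where $e=\sum\deg b_i$. Then $\omega_c(a)$ is the minimum of $e+jc$ over the terms of $a$. Since $\omega\le\omega_c\le(c/m)\omega$, the same formula with $c=m$ computes $\omega$. Define
$$c(u)=\min\Bigl\{\frac e{p-j}\ :\ r-1\text{ has a term of type }(j,e)\text{ with }j<p\Bigr\}\in[m,\infty].$$

**Lemma 6.** *Let $c>m$, and let $\rho$ be the $\omega_c$-initial form of $r$. Then $\operatorname{cd}G\le2$ in either of the following cases:*

1. *$\rho$ is homogeneous in $y$ of degree $j$, where $0<j<p$;*
2. *$\rho=y^p+\sigma'$, where $\sigma'\in L_0\amalg ky$ has nonzero image in $L_0$.*

*Proof.* Let $C=(T_0\amalg k[y])/(\rho)$. In both cases, nonzero homogeneous elements of degree less than $\deg\rho$ are regular in $C$. In case (1) this holds because $\rho$ is a Lie element by (E1), so that $C$ is a domain. In case (2) it is Lemma 5.

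We have $\partial_y\rho\neq0$, since otherwise (E2) would put the primitive element $\rho$ in $T_0$. Also $\partial\xi\ne0$. Hence the rows $(\partial\xi,0)$ and $(\partial_X\rho,\partial_y\rho)$ are left linearly independent over $C$. Now apply Proposition 4 to $U-Y$ and to a lift of $r-1$ of weight $\omega_c(r-1)$. The quotient is $k[[G]]$. ∎

*Proof of Theorem 1.* Suppose that $\operatorname{cd}G>2$. We begin with an observation.

(∗) *If $c=c(u)$ is finite, then the minimum is attained by a term with $j=0$.*

Otherwise, for a slightly larger weight, the initial form of $r$ would consist of those terms attaining the minimum for which $j$ is least. Lemma 6(1) would then apply.

If $\sigma\ne0$, then $c(u)=m$, and (∗) shows that $\sigma\notin(\xi)$. Lemma 5 and Proposition 4 then give $\operatorname{cd}G\le2$. Hence $\sigma=0$. This proves assertion (1) for every choice of $u$, and shows that $c(u)>m$.

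Suppose that $c=c(u)$ is finite. The $\omega_c$-initial form $\rho$ of $r$ is $y^p$ plus terms of lower degree in $y$, and each component is primitive. By (E1),
$$\rho=y^p+\sigma_1+\theta^p,$$
where $\sigma_1\in L_0\amalg ky$ and $\theta\in T_0$ is primitive of degree $c$. By (∗) and Lemma 6(2), $\theta\neq0$. In particular $c$ is an integer.

Choose $h\in F_c$ whose initial form lifts $\theta$, and put $u'=uh$. The filtration $\omega_c$ is the same for $u'$ as for $u$, and the new variable is $y'=y+\theta$. By Jacobson's formula and (E1), $\rho=y'^p+\sigma'$ with $\sigma'\in L_0\amalg ky'$. If $\sigma'\ne0$, then $c(u')=c$, and (∗) contradicts Lemma 6(2). Thus $\sigma'=0$, which means that $c(u')>c$.

Repeating this step, we either reach $c(u)=\infty$, or we obtain elements $u_i$ with $c(u_i)\to\infty$ and $u_{i+1}\in u_iF_{c(u_i)}$. In the second case the $u_i$ converge. Their limit $u$ defines the same filtration $\omega_{c(u_i)}$ as $u_i$ does, so again $c(u)=\infty$.

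Every term of $r-1$ now contains at least $p$ factors $U$. Let $K$ be the normal closure of $u$, and let $I_K$ be the augmentation ideal of $k[[K]]$. Then $r-1\in\overline{I_K^pA}$, and in particular $r\in K$. Since $A$ is free over $k[[K]]$ on a basis containing 1, we get $r-1\in\overline{I_K^p}$. This is assertion (2). ∎

## 4. The Algebra $T/(\xi^2)$

From now on $p=2$, and $\xi\in L$ is nonzero and homogeneous of degree $m$. Put
$$T_0=T/(\xi),\qquad T_1=T/(\xi^2),\qquad B=T_0\amalg k[y]/(y^2),\quad \deg y=m .$$
The derivation $D=[\xi,\cdot\,]$ of $T_1$ has square zero.

Let $M$ be the quotient of $L$ by the ideal generated by $[\xi,[\xi,L]]$. Then $\xi^2$ is central in $U(M)$ and $T_1=U(M)/(\xi^2)$. By PBW, $M$ embeds in $T_1$.

In the same way $B=U(M')/(y^2)$, where $M'$ is a quotient of $L_0\amalg ky$ that embeds in $B$. Write $M'=N\oplus ky$, where $N$ is the ideal generated by $L_0$. Then
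$$B=U(N)\oplus U(N)y. \tag{3}$$

**Lemma 7.**

1. *The graded algebra of $T_1$ for the powers of the ideal $(\xi)$ is $B$. The $\xi$-adic initial form of a nonzero element of $M$ lies in $M'$.*
2. *The left annihilator of the row $\xi\,\partial\xi\in T_1^d$ is $T_1\xi$.*
3. *The homology of $(T_1,D)$ has basis $1,\xi$.*

*Proof.* Put $P_1=1-\tau(t)+t^{2m}/(1+t^m)$. By (2), $H(B)=1/P_1$. Since $B$ maps onto the $\xi$-adic graded algebra of $T_1$, we have $H(T_1)\le1/P_1$.

The row $\partial(\xi^2)=\xi\,\partial\xi$ is killed by $\xi$. By (E2), $H(T_1/T_1\xi)=H(T_1)/(1+t^m)$. Hence (1) gives $H(T_1)P_1=1+E$, where $E\ge0$ is the shifted Hilbert series of the kernel of $T_1/T_1\xi\to T_1^d$. So $H(T_1)=(1+E)/P_1$, and therefore $E=0$. This proves (2) and the first part of (1).

Filter $M$ by the number of occurrences of $\xi$ in Lie monomials in $X_1,\dots,X_d,\xi$. In the sequence $M'\to\operatorname{gr}M\to B$ the first map is surjective and the composite is injective. So the second map is injective, which completes the proof of (1).

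As a bimodule over $k[y]/(y^2)$, the coproduct $B$ is the sum of $k[y]/(y^2)$ and a free bimodule. The latter is acyclic for $[y,\cdot\,]$. Thus $B$ has homology $k\oplus ky$, and by (1) the homology of $T_1$ is no larger. The cycles $1$ and $\xi$ are not boundaries, for reasons of degree. ∎

**Lemma 8.** *Let $\eta\in T_1$ be primitive and homogeneous of degree greater than $2m$, with $D\eta=0$. Then $\eta=D\theta+\zeta^2$, where $\theta$ and $\zeta$ are homogeneous and primitive, and $D\zeta=0$.*

*Proof.* Let $Z=k\xi\oplus Z'$ be a graded decomposition of the kernel of $D$ on $M$. Let $c_i$ be a homogeneous basis of a complement to $Z$ in $M$. Let $E$ be the span of the elements $c_i^{2^j}$ for $j\ge0$. Then $D$ restricts to a map $\phi:E\to Z'$.

Filter $T_1$ by the lengths of products of elements of $E\oplus Z$. By PBW the graded algebra is
$$\textstyle\bigwedge E\otimes\bigwedge(k\xi)\otimes\operatorname{Sym}Z',$$
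and $D$ induces the Koszul differential of $\phi$. Its homology is
$$\textstyle\bigwedge(\ker\phi)\otimes\bigwedge(k\xi)\otimes\operatorname{Sym}(\operatorname{coker}\phi).$$
Every class here is represented by a sum of products of cycles of $T_1$, so the spectral sequence degenerates. By Lemma 7(3), $\phi$ is bijective.

The space of primitive elements of $T_1$ is the direct sum of $E$ and the span of the $2^j$-th powers of a homogeneous basis of $Z$. Since $\phi$ is injective, $\eta$ lies in the second summand. Thus $\eta=z+\sum\zeta_i^2$, where $z\in Z'$ and the $\zeta_i$ are primitive cycles.

Put $\zeta=\sum\zeta_i$. The brackets $[\zeta_i,\zeta_j]$ are cycles in $M$. Hence $\eta+\zeta^2\in Z'=\phi(E)$. ∎

## 5. A Criterion for Cohomological Dimension Two

**Proposition 9.** *Let $s\in M\cap(\xi)$ be nonzero and homogeneous of degree $\ell>2m$, with $Ds=0$. Let $T_2=T_1/(s)$, and put*
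$$P=1-\tau(t)+\frac{t^{2m}+t^\ell}{1+t^m}.$$
*Then $H(T_2)=1/P$, and the following holds for any lift of $s$ to $T$.*

(†) *If $b\,\xi\,\partial\xi+c\,\partial s=0$ in $T_2^d$, then $c\in T_2\xi$. If moreover $c=0$, then $b\in T_2\xi$.*

*Proof.* Let $\bar s\in B$ be the $\xi$-adic initial form of $s$. It lies in $N$ by Lemma 7(1). It has positive degree in $y$, and it commutes with $y$. By (3),
$$B_2:=B/(\bar s)=\Omega\oplus\Omega y=\Omega\oplus y\Omega,\qquad \Omega=U(N/(\bar s)).$$
The algebra $\Omega$ is a domain and agrees with $U(N)$ in degrees less than $\ell$.

Apply (1) to the presentation $B_2=k\langle X_1,\dots,X_d,y\rangle/(\xi,y^2,\bar s)$. The three rows are
$$\rho_1=(\partial\xi,0),\qquad\rho_2=(0,y),\qquad\rho_3=(\partial_X\bar s,\partial_y\bar s).$$
The first has entries in $\Omega$, not all zero, so it generates a free module. The second generates a copy of $B_2/B_2y$ that meets this free module trivially.

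We claim that the annihilator of $\rho_3$ modulo $B_2\rho_1+B_2\rho_2$ is $B_2y$. It contains $y$, as one sees by differentiating the relation $[y,\bar s]\in(\xi,y^2)$.

For the converse, let $\delta$ be the class of $\partial_y\bar s$ in $B/By=U(N)$. If $\delta=0$, then $\bar s\in B\cdot (T_0)_+$. By (E2) this gives $\bar s\in T_0$, which is false. So $\delta\ne0$, and $\delta$ remains nonzero in $\Omega$ because its degree is less than $\ell$. An element $a\in\Omega$ of the annihilator satisfies $a\delta=0$, so $a=0$. This proves the claim.

The three rows therefore generate a module with Hilbert series
$$H(B_2)\Bigl(t^m+\frac{t^{2m}+t^\ell}{1+t^m}\Bigr).$$
By (1), $H(B_2)=1/P$. Since $B_2$ maps onto the $\xi$-adic graded algebra of $T_2$, we have $H(T_2)\le1/P$.

On the other hand, differentiating the relation $[\xi,s]\in(\xi^2)$ gives $\xi\,\partial s\in T_2\xi\,\partial\xi$. So there are surjections
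$$T_2/T_2\xi\to T_2\xi\,\partial\xi,\qquad T_2/T_2\xi\to (T_2\xi\,\partial\xi+T_2\partial s)/T_2\xi\,\partial\xi .$$
As in Lemma 7, the sequence (1) gives $H(T_2)=(1+E)/P$, where $E\ge0$ is the sum of the shifted Hilbert series of the two kernels. Hence $E=0$, and both assertions follow. ∎

We now return to the group. Suppose that $r$ has initial form $\xi^2$.

**Proposition 10.** *Let $\Gamma\in A$ have initial form $\xi$, and let $f=\Gamma^2+W\in\mathfrak a$. Put $\lambda=\partial f\in\Lambda^d$.*

1. *If $W=0$, then $\operatorname{gr}\Lambda=T_1$, the annihilator of $\lambda$ is $\Lambda\Gamma$, and $\operatorname{gr}(\Lambda/\Lambda\Gamma)=T_1/T_1\xi$.*
2. *Suppose that $W$ has initial form $\eta$ of degree greater than $2m$, and that $s=[\xi,\eta]$ is nonzero in $T_1$. Then $\operatorname{gr}\Lambda$ agrees with $T_2=T_1/(s)$ in degrees at most $\ell=\deg s$.*
3. *If in addition $s\in M$, then $\operatorname{gr}\Lambda=T_2$ and $\operatorname{cd}G\le2$.*

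*Proof.* The row $\lambda$ is a multiple of $\partial r$ and has the same initial form $\xi\,\partial\xi$. Hence it generates the kernel of $\Lambda^d\to\Lambda$.

We have $[\Gamma,f]=[\Gamma,W]$. In case (2) this shows that $s\in\operatorname{gr}\mathfrak a$, and that
$$\Gamma\lambda=\partial[\Gamma,W]$$
has weight at least $\ell$, with component $\partial s$ in degree $\ell$. In case (1) we have $\Gamma\lambda=0$, and we put $T_2=T_1$ and $\ell=\infty$.

Property (†) holds in total degrees at most $\ell$. Indeed, there $c$ is a constant. If $c\ne0$, then applying $(a_i)\mapsto\sum a_iX_i$ gives $s=0$ in $T_1$, which is false. If $c=0$, use Lemma 7(2). In case (3), property (†) holds in all degrees by Proposition 9.

Choose a closed subspace $V\subset\Lambda$ such that $\operatorname{gr}V$ is a complement to $(\operatorname{gr}\Lambda)\xi$. Since $\xi^2=0$, we have $\operatorname{gr}\Lambda=\operatorname{gr}V+(\operatorname{gr}V)\xi$. By completeness,
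$$\Lambda=V+V\Gamma .$$

Suppose that $T_2\to\operatorname{gr}\Lambda$ is bijective in degrees less than $j$, and that (†) holds in degrees at most $j$. A nonzero element $\nu$ of degree $j$ in the kernel of $(\operatorname{gr}\Lambda)^d\to\operatorname{gr}\Lambda$ is the initial form of $b\lambda+c\,\Gamma\lambda$ for some $b,c\in V$. Let
$$j'=\min(\omega(b)+2m,\ \omega(c)+\ell)\le j.$$

The component of $b\lambda+c\,\Gamma\lambda$ in degree $j'$ is $\bar b\,\xi\,\partial\xi+\bar c\,\partial s$, where $\bar b,\bar c\in\operatorname{gr}V$ are not both zero. Its entries have degree less than $j$, so it may be computed in $T_2$. By (†) it is nonzero. Hence $j'=j$ and $\nu\in T_2\xi\,\partial\xi+T_2\partial s$. By (1), $T_2\to\operatorname{gr}\Lambda$ is bijective in degree $j$. This proves all the assertions about $\operatorname{gr}\Lambda$.

In case (3), the same computation shows that $(b+c\Gamma)\lambda\ne0$ unless $b=c=0$. So $\Lambda\lambda$ is free, and $\operatorname{cd}G\le2$.

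In case (1), it shows that $b\lambda\ne0$ for nonzero $b\in V$. So the annihilator of $\lambda$ is $V\Gamma=\Lambda\Gamma$. By (E2), right multiplication by $\xi$ is injective on $\operatorname{gr}V$, and hence $\operatorname{gr}(V\Gamma)=T_1\xi$. ∎

## 6. The Main Theorems for $p=2$

Any element of $R$ with the same depth as $r$ has normal closure $R$. Indeed, $R/R^2[R,F]$ has order 2, and the elements of $R^2[R,F]$ have greater depth.

*Proof of Theorem 2.* Let $e$ be the supremum of $\omega(\Gamma^2+f)$ over all $f\in\mathfrak a$ and all $\Gamma\in A$ with initial form $\xi$. Then $e>2m$.

*The case $e<\infty$.* Choose $\Gamma$ and $f$ attaining $e$, and let $\eta$ be the initial form of $W=\Gamma^2+f$.

If $D\eta=0$, then $\eta\equiv[\xi,\theta]\bmod(\xi^2)$ for some $\theta$, by Lemma 7(3). Add a lift of $\theta$ to $\Gamma$, and add a suitable element of $\mathfrak a$ to $f$. Since $2\deg\theta=2(e-m)>e$, this increases $\omega(W)$, a contradiction.

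So $s=D\eta\ne0$. By Proposition 10(2), $s$ is the unique nonzero homogeneous element of least degree in $\operatorname{gr}\mathfrak a/(\xi^2)$. Since $\operatorname{gr}\mathfrak a$ is a Hopf ideal, $s$ is primitive in $T_1$. It therefore lies in $M$ if its degree is odd. If $s\in M$, Propositions 9 and 10(3) give the conclusions of (2).

*The case $e=\infty$.* By compactness, $\Gamma^2\in\mathfrak a$ for some $\Gamma$. By Proposition 10(1), $\operatorname{gr}\mathfrak a=(\xi^2)$, and there is an exact sequence
$$0\to\Lambda/\Lambda\Gamma\to\Lambda^d\to\Lambda\to k\to0. \tag{4}$$
The module on the left is not free, so $\operatorname{cd}G>2$. It remains to show that $R$ is the normal closure of a square.

Let $G'$ be the image of $F_{m+1}$ in $G$. The algebra $\operatorname{gr}k[G/G']$ is free over $k[\xi]/(\xi^2)$ by (E2). So there are elements $a_i\in\Lambda$ such that the $a_i$ and the $a_i\Gamma$ together give a basis of $k[G/G']$. They then form a basis of $\Lambda$ over $k[[G']]$. Since $\Gamma^2=0$ in $\Lambda$, the module $\Lambda/\Lambda\Gamma$ is free over $k[[G']]$ on the $a_i$. By (4), $\operatorname{cd}G'\le2$.

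A torsion-free pro-$p$ group has the same cohomological dimension as its open subgroups [Se2]. Hence $G$ contains an involution $g$. The initial form $\theta\in T_1$ of $g-1$ is primitive and has square zero.

Suppose that $\theta\ne\xi$. By the restricted PBW theorem, $T_1/T_1\xi$ is then a free left module over $k[\theta]/(\theta^2)$. So $\Lambda/\Lambda\Gamma$ is free over $k[\langle g\rangle]$. By (4), a group of order 2 would have finite cohomological dimension, which is false.

Thus $\theta=\xi$. Any lift $u\in F$ of $g$ has initial form $\xi$, so $u^2\in R$ has depth $2m$. Its normal closure is therefore $R$. ∎

*Proof of Theorem 3.* Suppose that $\operatorname{cd}G>2$. By Theorem 1, the initial form of $r$ is $\xi^2$, where $\xi$ is a Lie polynomial of odd degree $m$.

Let $e$ be the supremum of the depths of $u^{-2}r'$, where $u\in F$ has initial form $\xi$ and $r'\in R$ has depth $2m$. Then $e>2m$. If $e=\infty$, compactness shows that $R$ is the normal closure of a square.

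Otherwise choose $r'=u^2w$ attaining $e$, and let $\eta$ be the initial form of $w$. We have
$$r'-1=(u-1)^2+u^2(w-1).$$
Since $\eta$ is primitive, $[\xi,\eta]$ is a Lie polynomial. If it were nonzero in $T_1$, Proposition 10(3) would give $\operatorname{cd}G\le2$. So $D\eta=0$.

By Lemma 8, there are homogeneous primitive elements $\theta,\zeta\in T$ such that
$$\eta=[\xi,\theta]+\zeta^2+\kappa,\qquad [\xi,\zeta]\in(\xi^2),$$
where $\kappa$ lies in the restricted ideal generated by $\xi^2$.

Multiplying $r'$ by an element of $R$ with initial form $\kappa$ removes $\kappa$. Replacing $u$ by $uh$, where $h$ has initial form $\theta$, removes $[\xi,\theta]$, because $h^2$ has depth $2(e-m)>e$. Thus we may assume that $\eta=\zeta^2$.

By the maximality of $e$, the element $\zeta$ is nonzero in $T_1$. Let $v\in F$ have initial form $\zeta$. Then $r'\in u^2v^2F_{e+1}$ and $e=2\deg\zeta>2m$. So $r'$ is quaternionic, and its normal closure is $R$. ∎
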